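\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Corol}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Ah}{A^{\rm hom}}
\newcommand{\ch}{c^{\rm hom}}
\newcommand{\En}{\mathcal E}

\begin{document}

\title{\sc Band gaps versus static stiffness:\\ sharp bounds and optimal thin frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

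\begin{abstract}
We determine how wide the band gaps of a periodic elastic composite can be when its static properties are given. Let $c$ be the largest wave speed in the constituents and $\ch$ the largest wave speed of the homogenised medium. We prove, in every dimension and for arbitrary geometry and contrast, that $r=c/\ch$ is at least the slope at zero of the conformal comb map of the spectrum. Up to limits, nothing else links a finite-gap spectrum with these two speeds. The same map bounds the group velocity in every band. We then prescribe the whole homogenised tensor, for instance an isotropic one, and show that the largest ratio of the edges of a complete gap is asymptotic to $r\log r$ as $r\to\infty$. The bounds are approached by thin periodic frameworks of graded rods.
\end{abstract}

\section*{Introduction}

Homogenisation of high-contrast media provides a rigorous mechanism for opening spectral gaps. It was developed for scalar equations in \cite{Z00,HL} and for elasticity in \cite{AGMR,ZP13}. A parallel theory for thin periodic frameworks was built in \cite{Z02,ZP03}. Cherednichenko and Evans \cite{CE} combined the two by filling a stiff thin framework with soft inclusions. The attraction of such composites is that they carry static loads and at the same time block waves in certain frequency ranges. These works treat particular families of media. They leave open the underlying design question: how large a gap is compatible with given static moduli?

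In practice the two requirements compete. The competition has been explored by numerical optimisation, see \cite{SJ,LHZ}, and the recent design study \cite{YW} notes that none of the bounds it uses couples stiffness to a gap. Upper bounds on photonic gaps in terms of the contrast were obtained in \cite{RT}. The group velocity of a Bloch wave is known not to exceed the largest local wave speed \cite{APR,WAJ}, a bound that takes no account of the gaps. The closest earlier result known to us is the Kramers--Kronig sum rule of Sj\"oberg, Gustafsson and Seviour \cite{SGS}. It bounds the product of bandwidth and attenuation in an electromagnetic crystal by the low- and high-frequency refractive indices. In one space dimension much more is known: the quasimomentum is a conformal map onto a comb domain \cite{MO}, which leads to trace formulae and estimates of gap lengths \cite{KK,Ko}. The imaginary part of this map also constrains the spectra of non-periodic operators on a half-line \cite{EL}.

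In the present work we answer the design question for elasticity in $\R^d$, $d\ge2$. We prove one inequality, valid for all periodic composites, between the gaps, the homogenised tensor and the largest wave speed in the constituents (Theorem \ref{bound}). We show that it is sharp for every finite configuration of gaps (Theorem \ref{spectra}). Finally, we find the asymptotics of the widest gap when the whole homogenised tensor is prescribed (Theorem \ref{tensors}).

The one-dimensional theory relies on the transfer matrix, which is not available here. For the upper bound we use instead the extremal entire functions of Akhiezer and Levin \cite{AL}, inserted into an operator Bernstein inequality of the kind studied in \cite{AP}. The constructions face two obstacles. First, an ordinary thin rod has flexural modes, which tend to fill a wide gap. We move these modes out of the gap by building each rod from short hinged links. Second, an isotropic optimal medium has to be extremal in all directions at once. We achieve this by joining heavy nodes with systems of levers whose symbol is the sine of the symbol of the target medium. The idea of a truss that resists just one prescribed system of forces comes from \cite{CS,GMO}. We give a separate construction, since we need to control its travel times.

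Section \ref{sec1} sets up the problem and describes the results. Section \ref{sec2} proves the bound and its explicit consequences. In Section \ref{sec3} we show that every pin-jointed framework is a limit of ordinary elastic solids, as regards both the spectrum and the homogenised tensor. The optimal frameworks are built in Section \ref{sec4}.

\section{Problem formulation and main results}\label{sec1}

Let $d\ge2$ and $Q=[0,T)^d$, where the period $T>0$ is arbitrary. We write $e(u)$ for the symmetric gradient and $\xi\odot\eta=(\xi\otimes\eta+\eta\otimes\xi)/2$. By a \emph{tensor} we mean a non-negative symmetric linear map $A$ on real symmetric $d\times d$ matrices, and $|A|$ is its operator norm. The number $v(A)\ge0$ defined by
\[
v(A)^2=\max_{|\xi|=|\eta|=1}A(\xi\odot\eta):(\xi\odot\eta)
\]
is the speed of the fastest plane wave in a material of stiffness $A$ and unit density.

\begin{Def}
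A \emph{medium} consists of a non-zero, locally finite, $Q$-periodic Borel measure $\mu$ (the mass) and a bounded $Q$-periodic Borel field of tensors $A$ (the stiffness per unit mass). We require the map $u\mapsto A^{1/2}e(u)$, defined on $[C_0^\infty(\R^d)]^d$, to be closable in $L^2(\mu)$.

The medium is a \emph{solid} if $\dd\mu=\rho\,\chi_\Omega\dd x$, where $\Omega$ is a connected periodic Lipschitz open set, and $\rho$ and $A$ are bounded and uniformly positive on $\Omega$.
\end{Def}

Let $D$ be the closure of this map and $L=D^*D$. For a solid, $Lu=-\rho^{-1}\operatorname{div}(\rho Ae(u))$ with traction-free conditions on $\partial\Omega$. The \emph{frequency spectrum} is
\[
\Sigma=\{\omega\in\R:\ \omega^2\in\Sp L\}.
\]
A \emph{gap} is an interval $(a,b)$, $0<a<b$, that does not meet $\Sigma$. Thus all gaps are complete: they hold for all directions and polarisations. The homogenised tensor per unit mass is defined by
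\begin{equation}\label{cell}
\Ah E:E=\inf_{\varphi\in[C^\infty_{\rm per}(Q)]^d}\frac1{\mu(Q)}\int_QA\bigl(E+e(\varphi)\bigr):\bigl(E+e(\varphi)\bigr)\dd\mu .
\end{equation}
The two speeds that we compare are
\[
c=\mathop{\rm ess\,sup}_{\mu}v\bigl(A(\cdot)\bigr),\qquad \ch=v(\Ah).
\]

\begin{Def}
A \emph{finite-gap set} is a set $S=\R\setminus\bigcup_{j=1}^N(a_j,b_j)$, where $a_1<b_1<\dots<a_N<b_N$. For an interior point $\omega_0$ of $S$, the \emph{comb map} of $S$ is
\begin{equation}\label{comb}
\Theta_S(z)=\int_{\omega_0}^z\prod_{j=1}^N\frac{\zeta-z_j}{\sqrt{(\zeta-a_j)(\zeta-b_j)}}\dd\zeta,\qquad \Img z\ge0 .
\end{equation}
The integrand tends to $1$ at infinity, and the points $z_j\in(a_j,b_j)$ are determined by the conditions $\Theta_S(a_j)=\Theta_S(b_j)$. We set $n_S=\Theta_S'$ on the interior of $S$.
\end{Def}

We shall use the following classical facts, see \cite{AL,MO,EY}.
\begin{enumerate}
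\item $\Theta_S$ maps the upper half-plane conformally onto the upper half-plane with $N$ vertical slits $[u_j,u_j+\ii y_j]$, $u_j\in\R$, $y_j>0$. It is continuous up to the boundary, real on $S$, and takes $[a_j,b_j]$ onto the $j$th slit. At infinity $\Theta_S(z)=z+\theta_0+O(1/z)$ with $\theta_0\in\R$. The numbers $u_j$, $y_j$, $n_S(\omega_0)$ depend continuously on the end-points $a_j,b_j$.
\item The function $M=\Img\Theta_S$, extended by $M(\bar z)=M(z)$, is harmonic in $\C\setminus S$. The Poisson formula for $M(z)-\Img z$ gives
\begin{equation}\label{poisson}
n_S(\omega)=1+\frac1\pi\int_{\R\setminus S}\frac{M(x)}{(x-\omega)^2}\dd x\ \ge1 .
\end{equation}
\item (Marchenko--Ostrovskii \cite{MO}.) Suppose that $S=-S$, $\omega_0=0$ and $Tu_j\in\pi\Z$ for all $j$. Then there is a Hill operator with a smooth real $T$-periodic potential, spectrum $\{\omega^2:\omega\in S\}$ and quasimomentum $\Theta_S(\omega)$.
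\end{enumerate}

Our first result, Theorem \ref{bound}, states that
\begin{equation}\label{main}
n_S(0)\,\ch\le c
\end{equation}
for every medium and every finite-gap set $S\supset\Sigma$ that has $0$ as an interior point. In the same way, the group velocity at frequency $\omega$ is at most $c/n_S(\omega)$. Put $r=c/\ch$. For a single gap, (\ref{main}) becomes
\begin{equation}\label{F}
F(b/a)\le r,\qquad
F(x):=x\,\frac{\int_0^{\pi/2}(\cos^2\phi+x^{-2}\sin^2\phi)^{1/2}\dd\phi}{\int_0^{\pi/2}(\cos^2\phi+x^{-2}\sin^2\phi)^{-1/2}\dd\phi}.
\end{equation}
For example, $F(6.3)>2$. So a composite that retains half the speed of its fastest constituent has no gap with $b/a\ge6.3$, whatever its microstructure.

Theorem \ref{spectra} shows that (\ref{main}) is, up to limits, the only relation between $S$, $c$ and $\ch$. Theorem \ref{tensors} concerns a prescribed tensor $A_*$ with $v(A_*)=1$. Among media with $c\le1$ and $\Ah$ close to $r^{-2}A_*$, the widest gap satisfies
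\[
b/a\sim r\log r,\qquad r\to\infty .
\]
The constant in this law is the same for all $A_*$ and all $d$. In particular, isotropy costs nothing to leading order.

\section{Bounds for an arbitrary medium}\label{sec2}

\subsection{An operator inequality on sets with gaps}

The first lemma provides entire functions that are nearly extremal in the Akhiezer--Levin form of Bernstein's inequality.

\begin{Lem}\label{entire}
Let $\omega_0$ be an interior point of a finite-gap set $S$, and let $\ep>0$. There are $\sigma>0$ and a finite complex measure $m$ on $[-\sigma,\sigma]$ such that $f(z)=\int e^{\ii sz}\dd m(s)$ satisfies
\[
|f|\le1\ \text{ on }S,\qquad f'(\omega_0)\ge(1-\ep)\,\sigma\, n_S(\omega_0).
\]
\end{Lem}

\begin{proof}
The continuous map $(a_j,b_j)_{j=1}^N\mapsto(u_j,y_j)_{j=1}^N$ is injective. Indeed, two comb maps with the same image differ by an automorphism of the half-plane that fixes $\omega_0$ and is asymptotic to $z$ at infinity, and this is the identity. By invariance of domain, the map is open.

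Shrink each gap of $S$ slightly at both ends. Every set $S'$ whose end-points lie in a small neighbourhood of the new ones satisfies $S'\supset S$ and $n_{S'}(\omega_0)\ge(1-\ep)n_S(\omega_0)$. By openness, for large $\sigma$ we can choose such an $S'$ with $\sigma u_j\in\pi/2+\pi\Z$ for all $j$.

Put $f=\sin(\sigma\Theta_{S'})$. On $S'$ this function is real and $|f|\le1$. On the gaps of $S'$ it equals $\pm\cosh(\sigma\Img\Theta_{S'})$, which is also real. By reflection $f$ is entire, and $f'(\omega_0)=\sigma n_{S'}(\omega_0)$. Finally,
\[
f(z)-\sin\bigl(\sigma(z+\theta_0)\bigr)=O\bigl(e^{\sigma|\Img z|}/|z|\bigr),\qquad z\to\infty .
\]
By the Paley--Wiener theorem this difference is the Fourier transform of a function in $L^2(-\sigma,\sigma)$.
\end{proof}

\begin{Prop}\label{pencil}
Let $H$ and $V$ be self-adjoint operators, with $V$ bounded. Suppose that $\Sp(H+tV)\subset S$ for all $t\in\R$, where $S$ is a finite-gap set. Let $\omega_0$ be an interior point of $S$, and $P$ the orthogonal projection onto $\ker(H-\omega_0)$. Then
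\[
n_S(\omega_0)\,\|PVP\|\le\|V\| .
\]
\end{Prop}

\begin{proof}
Take a unit vector $\psi\in\ker(H-\omega_0)$, and $f,m,\sigma$ from Lemma \ref{entire}. The Dyson series shows that $e^{\ii s(H+tV)}$ is an entire function of $t$, with norm at most $e^{|s||t|\|V\|}$. Its first-order term gives
\[
\partial_t\big|_{t=0}\bigl(e^{\ii s(H+tV)}\psi,\psi\bigr)=\ii s\,e^{\ii s\omega_0}(V\psi,\psi).
\]
Hence $g(t)=\int(e^{\ii s(H+tV)}\psi,\psi)\dd m(s)$ is entire, of exponential type at most $\sigma\|V\|$, and $g'(0)=f'(\omega_0)(V\psi,\psi)$. For real $t$ we have $g(t)=(f(H+tV)\psi,\psi)$, so $|g(t)|\le1$. The classical Bernstein inequality gives $|g'(0)|\le\sigma\|V\|$. Therefore $(1-\ep)n_S(\omega_0)|(V\psi,\psi)|\le\|V\|$, where $\ep$ and $\psi$ are arbitrary.
\end{proof}

The eigenvalue $\omega_0$ need not be isolated or of finite multiplicity. This is why no ellipticity is required below.

\subsection{The homogenised speed and the group velocity}

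For $k\in\R^d$, let $D(k)$ be the closure of $u\mapsto A^{1/2}(e(u)+\ii k\odot u)$ on smooth periodic functions, acting between the periodic $L^2(\mu)$-spaces. The Floquet--Gelfand transform (see e.g.\ \cite{Ku}) represents $L$ as the direct integral of the operators $L(k)=D(k)^*D(k)$. Their resolvents are norm-continuous in $k$, so $\Sp L=\bigcup_k\Sp L(k)$. For a solid, $L(k)$ has eigenvalues $\omega_1(k)^2\le\omega_2(k)^2\le\dots$, with $\omega_j\ge0$.

\begin{Thrm}\label{bound}
Consider any medium, and let $S\supset\Sigma$ be a finite-gap set.
\begin{enumerate}
\item If $0$ is an interior point of $S$, then $n_S(0)\,\ch\le c$.
\item If the medium is a solid, then $n_S(\omega_j(k))\,|\nabla\omega_j(k)|\le c$ whenever $\omega_j$ is differentiable at $k$ and $\omega_j(k)$ is a positive interior point of $S$.
\end{enumerate}
\end{Thrm}

\begin{proof}
Fix a unit vector $\xi$ and put $Gu=\ii A^{1/2}(\xi\odot u)$, so that $\|G\|\le c$. Define
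\[
H(k)=\begin{pmatrix}0&D(k)^*\\ D(k)&0\end{pmatrix},\qquad V=\begin{pmatrix}0&G^*\\ G&0\end{pmatrix}.
\]
Then $H(k)+tV=H(k+t\xi)$ and $\|V\|\le c$. The operators $H(k)^2$ and $L(k)$ have the same non-zero spectrum. Also $0\in\Sigma$, since constants lie in $\ker L(0)$. Hence $\Sp H(k)\subset S$ for all $k$, and Proposition \ref{pencil} applies.

1. Take $k=0$ and $\omega_0=0$. Then $P=P_1\oplus P_2$, where $P_1$ projects onto $\ker D(0)$ and $P_2$ projects onto the orthogonal complement of the range of $D(0)$. A constant unit vector $\eta\in\R^d$ belongs to $\ker D(0)$ and has norm $\mu(Q)^{1/2}$. By (\ref{cell}),
\[
\|P_2G\eta\|^2=\operatorname{dist}\bigl(G\eta,\operatorname{Ran}D(0)\bigr)^2=\mu(Q)\,\Ah(\xi\odot\eta):(\xi\odot\eta).
\]
Thus $\|PVP\|^2\ge\Ah(\xi\odot\eta):(\xi\odot\eta)$. It remains to maximise over $\xi$ and $\eta$.

2. Now $\omega_0=\omega_j(k)$ is an isolated eigenvalue of $H(k)$ of finite multiplicity. By first-order perturbation theory, $\xi\cdot\nabla\omega_j(k)$ is an eigenvalue of $PVP$.
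\end{proof}

\begin{Corol}\label{explicit}
Suppose that $\ch>0$, and put $r=c/\ch$.
\begin{enumerate}
\item Every gap satisfies (\ref{F}). In particular, $b/a\le(1+o(1))\,r\log r$ as $r\to\infty$, uniformly over all media.
\item Every family of disjoint gaps $(a_j,b_j)$ satisfies
\[
\sum_j\Bigl(\sqrt{b_j/a_j}+\sqrt{a_j/b_j}-2\Bigr)\le r-1 .
\]
\end{enumerate}
\end{Corol}

\begin{proof}
1. Let $S$ have the two gaps $\pm(a,b)$. By symmetry,
\[
\Theta_S'(z)=\frac{z^2-z_*^2}{\sqrt{(z^2-a^2)(z^2-b^2)}},\qquad n_S(0)=\frac{z_*^2}{ab}.
\]
The substitution $z^2=b^2\cos^2\phi+a^2\sin^2\phi$ turns the condition $\int_a^b\Theta_S'=0$ into
\[
z_*^2\int_0^{\pi/2}z^{-1}\dd\phi=\int_0^{\pi/2}z\dd\phi .
\]
So $n_S(0)=F(b/a)$. As $x\to\infty$, the numerator of the quotient in (\ref{F}) tends to $1$ and the denominator is $\log(4x)+o(1)$. Hence $F(x)\sim x/\log x$.

2. It suffices to consider finitely many gaps with disjoint closures. Let $S$ have the gaps $\pm(a_j,b_j)$. The function $M(z)-|\Img\sqrt{(z-a_j)(z-b_j)}|$ is bounded, harmonic outside $\R\setminus(a_j,b_j)$, and non-negative on that set. By the maximum principle, $M(x)\ge\sqrt{(x-a_j)(b_j-x)}$ on $(a_j,b_j)$. Now use (\ref{poisson}) at $\omega=0$ and the identity
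\[
\frac2\pi\int_a^b\frac{\sqrt{(x-a)(b-x)}}{x^2}\dd x=\frac{a+b}{\sqrt{ab}}-2 .\qedhere
\]
\end{proof}

\begin{Rem}
The composites of \cite{CE}, extended periodically to the plane, are solids. Omitting the energy of the inclusions can only decrease (\ref{cell}). Their gap ratios are therefore bounded in terms of $c$, the total mass and the static tensor of the bare framework, however the inclusions are tuned. Proposition \ref{pencil} also applies to the scalar wave equation and to the Maxwell system, where it gives the same bound on the group velocity.
\end{Rem}

\section{From pin-jointed frameworks to solids}\label{sec3}

We say that closed sets $\Sigma_n\subset\R$ \emph{converge} to $\Sigma$ if two conditions hold. Every point of $\Sigma$ is a limit of points of $\Sigma_n$, and every compact set disjoint from $\Sigma$ is disjoint from $\Sigma_n$ for large $n$.

\subsection{Frameworks}

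\begin{Def}
A \emph{framework} $\Gamma$ is a connected periodic graph in $\R^d$, with finitely many vertices and edges per period, whose edges are segments that meet only at common end-points. It carries a positive continuous weight $w$ on each closed edge and a mass $m_p\ge0$ at each vertex $p$, both periodic. If $m_p=0$, the edges at $p$ are required to span $\R^d$.
\end{Def}

A \emph{displacement} of $\Gamma$ consists of vectors $U_p\in\C^d$ at the vertices and an axial displacement $g\in H^1$ on each edge. On an edge with unit tangent $\tau$ we require $g(p)=U_p\cdot\tau$ at both end-points. The energy and the norm are given by
\[
q=\sum_{\rm edges}\int w|g'|^2,\qquad \|(U,g)\|^2=\sum_{\rm edges}\int w|g|^2+\sum_pm_p|U_p|^2 .
\]
Here and below, sums are taken over one period. By the spanning condition,
\begin{equation}\label{vertex}
\sum_p|U_p|^2\le C\bigl(q+\|(U,g)\|^2\bigr).
\end{equation}
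Let $\lambda_1^\Gamma(k)\le\lambda_2^\Gamma(k)\le\dots$ be the min-max values of $q$ on $k$-quasiperiodic displacements. They tend to infinity uniformly in $k$. Let $\Sigma_\Gamma$ be the set of all $\pm\lambda_j^\Gamma(k)^{1/2}$. Define $\Ah_\Gamma E:E$ as the minimum of $q$ over periodic perturbations of the displacement $x\mapsto Ex$, divided by the total mass $\sum\int w+\sum m_p$.

\begin{Prop}\label{solidify}
For every framework $\Gamma$ there is a sequence of solids with $Ae=e$, and hence $c=1$, such that $\Sigma_n\to\Sigma_\Gamma$ and $\Ah_n\to\Ah_\Gamma$.
\end{Prop}

The rest of this section is devoted to the proof.

\subsection{Hinged links}

Fix $\alpha\in(0,1)$ so small that the cones of slope $\alpha$ about different edges issuing from a vertex meet only at that vertex. The solids depend on three small parameters $h,\delta,t$, chosen in this order, with $h<\alpha/4$.

Divide each edge into at least two equal \emph{links} of length at most $\delta$. The end-points of the links are called \emph{nodes}, and $m_p=0$ at the new nodes. Consider a link $l=[p,p']$ of length $\ell$ and direction $\tau$. Let $w_l$ be the value of $w$ at its mid-point, and write $x=p+s\tau+y$ with $y\perp\tau$. Put
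\[
K_l=\bigl\{0<s<\ell,\ \ |y|<\min\bigl(\alpha s,\ \alpha(\ell-s),\ h\ell\bigr)\bigr\}.
\]
This body is a prism with two conical tips. Let $\rho_l(x)$ be $w_l$ divided by the $(d-1)$-dimensional measure of the cross-section of $K_l$ through $x$.

Let $B_p$ be the open ball of radius $t$ about the node $p$, and let $\Omega$ be the union of all the sets $K_l$ and $B_p$. Define
\[
\rho=t^{1-d}+m_p/|B_p|\ \text{ on }B_p,\qquad \rho=\rho_l\ \text{ on }K_l^\circ:=K_l\setminus(B_p\cup B_{p'}).
\]
For small $\delta$ and $t$ the sets $K_l$ are disjoint, and $(\Omega,\rho)$ with $Ae=e$ is a solid.

Denote by $\En[u]$ and $\|u\|^2$ the integrals of $\rho|e(u)|^2$ and $\rho|u|^2$ over one period. Let $\En_l$ be the part of $\En[u]$ in $K_l\cup B_p\cup B_{p'}$, and $\En_l'$ the part in the prism. Constants $C$ depend only on $\Gamma$ and $\alpha$. Constants $C_h$ may also depend on $h$, and the constants in $O(t)$ on both $h$ and $\delta$.

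\begin{Lem}\label{link}
For $u\in H^1$, let $U_p$ be the mean of $u$ over $B_p$. There is a rigid motion $R_l$, depending linearly on $u$, such that
\begin{gather}
\int_{K_l^\circ}\rho|u-R_l|^2+\ell|U_p-R_l(p)|^2+\ell|U_{p'}-R_l(p')|^2\le C_h\ell^2\En_l,\label{la}\\
(w_l/\ell)^{1/2}\bigl|(U_{p'}-U_p)\cdot\tau\bigr|\le(\En_l')^{1/2}+C(h\En_l)^{1/2},\label{lb}\\
\int_{B_p}\rho|u-U_p|^2\le O(t)\bigl(\En_l+|\nabla R_l|^2\bigr).\label{lc}
\end{gather}
\end{Lem}

\begin{proof}
By scaling we may take $\ell=1$. The tip at $p$ is the part $0<s<r_0$, where $r_0=h/\alpha$. Put $r_j=2^{-j}r_0$ and choose $N$ with $r_{N+1}\le t<r_N$. Define
\[
V_j=K_l\cap\{r_j/4<s<r_j\}\quad(0\le j\le N),\qquad V_{N+1}=B_p .
\]
These sets cover the tip, and $V_0,\dots,V_N$ are similar to each other. Each intersection $V_j\cap V_{j+1}$ contains a ball of radius $r_j/C$. We have $\rho\ge r_j^{1-d}/C$ on $V_j$, and $\rho\le Cr_j^{1-d}$ on $V_j\setminus B_p$.

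Let $Q_j$ be the $L^2(V_j)$-projection of $u$ onto rigid motions. Then $Q_{N+1}(p)=U_p$. The Korn--Poincar\'e inequality gives
\[
\|u-Q_j\|^2_{L^2(V_j)}+r_j^2\|\nabla(u-Q_j)\|^2_{L^2(V_j)}\le Cr_j^{d+1}\En_l .
\]
Comparing $Q_j$ and $Q_{j+1}$ on the overlap, we find
\[
|Q_j(p)-Q_{j+1}(p)|+r_j|\nabla Q_j-\nabla Q_{j+1}|\le C(r_j\En_l)^{1/2}.
\]
Summation yields
\begin{equation}\label{chain}
|Q_j(p)-Q_0(p)|\le C(h\En_l)^{1/2},\qquad |\nabla Q_j-\nabla Q_0|\le C(\En_l/r_j)^{1/2},\qquad j\le N+1 .
\end{equation}
In particular, $|Q_j-Q_0|\le C(h\En_l)^{1/2}$ on $V_j$. So the integral of $\rho|u-Q_0|^2$ over the tip outside $B_p$ is at most $C\sum_j(r_j^2+r_jh)\En_l\le C\En_l$. The same estimates hold at $p'$.

Let $R_l$ be the projection of $u$ onto rigid motions on $K_l\cap\{r_0/4<s<1-r_0/4\}$. The Korn--Poincar\'e inequality holds on this set with a constant $C_h$. Since the set contains $V_0$, the coefficients of $R_l-Q_0$ are at most $C_h\En_l^{1/2}$. This proves (\ref{la}).

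On $B_p$ the density is constant and the mass is bounded. Hence
\[
\int_{B_p}\rho|u-U_p|^2\le Ct^2\En_l+Ct^2|\nabla Q_{N+1}|^2,
\]
and (\ref{lc}) follows from (\ref{chain}).

Finally, let $\bar u(s)$ be the mean of $u\cdot\tau$ over a cross-section. The mean of $Q_0\cdot\tau$ over any cross-section equals $Q_0(p)\cdot\tau$. The trace inequality on $V_0$ and (\ref{chain}) therefore give $|\bar u(r_0)-U_p\cdot\tau|\le C(h\En_l)^{1/2}$, and similarly at $p'$. In the prism, $\bar u'$ is the mean of $e(u)\tau\cdot\tau$, so $w_l|\bar u(1-r_0)-\bar u(r_0)|^2\le\En_l'$. This proves (\ref{lb}).
\end{proof}

\subsection{Convergence of spectra and homogenised tensors}

\begin{proof}[Proof of Proposition \ref{solidify}]
We compare both $\Gamma$ and the solid with a finite-dimensional problem. All estimates below are uniform in $k$.

Let $\mathcal X$ consist of the $k$-quasiperiodic families $X=((U_p),(W_l))$, where $U_p\in\C^d$ and $W_l$ is a skew-symmetric matrix with $W_l\tau=0$. The matrix $W_l$ describes the spin of a link about its axis. Let $\widetilde U(s)$ be the linear interpolant of $U_p$ and $U_{p'}$, and put
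\[
q_\delta[X]=\sum_l\frac{w_l}\ell\bigl|(U_{p'}-U_p)\cdot\tau\bigr|^2,\qquad
\|X\|^2=\sum_l\int_{K_l}\rho_l\bigl(|\widetilde U|^2+|W_ly|^2\bigr)+\sum_pm_p|U_p|^2 .
\]
Denote the eigenvalues of $q_\delta$ by $\lambda_j^\delta(k)$.

\emph{Step 1: comparison with $\Gamma$.} The form $q_\delta$ does not depend on the spins, or on the transverse components of $U_p$ at the new nodes. These variables contribute zero eigenvalues. The other eigenvalues are those of the quotient problem.

The quotient space consists of the piecewise linear displacements of $\Gamma$. Its energy and squared norm are those of $\Gamma$ with $w$ replaced by $w_l$, except for an extra term in the squared norm. That term lies between $0$ and $C\delta\sum|U_p|^2$, where the sum is over the vertices, and so is controlled by (\ref{vertex}). Linear interpolation does not increase the energy with weights $w_l$, and changes $g$ by at most $C\delta q^{1/2}$ in $L^2$. By the min-max principle, the $j$th eigenvalue of the quotient problem tends to $\lambda_j^\Gamma(k)$ as $\delta\to0$. As $0\in\Sigma_\Gamma$, the frequency spectra of $q_\delta$ converge to $\Sigma_\Gamma$.

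\emph{Step 2: from $\mathcal X$ to the solid.} For $X\in\mathcal X$, define on $K_l$
\[
\Psi_X=\widetilde U(s)+W_ly-\ell^{-1}\bigl(y\cdot(U_{p'}-U_p)\bigr)\tau .
\]
Its strain is $\ell^{-1}((U_{p'}-U_p)\cdot\tau)\,\tau\otimes\tau$. The cross-sections are centred and $|y|\le h\ell$, so
\begin{equation}\label{psi}
\sum_l\int_{K_l}\rho_l|e(\Psi_X)|^2=q_\delta[X],\qquad
\|X\|^2\le\sum_l\int_{K_l}\rho_l|\Psi_X|^2+\sum_pm_p|U_p|^2\le(1+12h^2)\|X\|^2 .
\end{equation}
Near each node replace $\Psi_X$ by $U_p+\chi(|x-p|/t)(\Psi_X-U_p)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The result $u_X$ belongs to $H^1$. Its gradient is bounded independently of $t$, and the transition regions have mass $O(t)$. Hence
\begin{equation}\label{up}
\En[u_X]\le q_\delta[X]+O(t)\|X\|^2,\qquad\|u_X\|^2\ge(1-O(t))\|X\|^2 .
\end{equation}
It follows that $\omega_j(k)^2\le\lambda_j^\delta(k)+O(t)$ for $j\le\dim\mathcal X$.

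\emph{Step 3: from the solid to $\mathcal X$.} Given $u$, define $X$ by the means $U_p$ and by the restrictions $W_l$ of $\nabla R_l$ to $\tau^\perp$, projected onto $\tau^\perp$. The prisms are disjoint, and each ball meets a bounded number of links. So (\ref{lb}) gives
\begin{equation}\label{low1}
q_\delta[X]\le(1+Ch^{1/2})\En[u].
\end{equation}
On $K_l$, the rigid motion $R_l$ is given by the formula for $\Psi_X$ with $R_l(p)$, $R_l(p')$ in place of $U_p$, $U_{p'}$. By (\ref{la}), therefore, $\int_{K_l^\circ}\rho|u-\Psi_X|^2\le C_h\delta^2\En_l$. Also $|\nabla R_l|^2$ is bounded by a multiple of $\|X\|^2+\En_l$ that does not depend on $t$. Using (\ref{lc}) and (\ref{psi}), we obtain for small $t$
\[
\|u\|\le(1+Ch)\|X\|+C_h\delta\,\En[u]^{1/2}.
\]
Suppose that $C_h\delta\,\omega_j(k)<1$. Then $u\mapsto X$ is injective on the span of the first $j$ Bloch eigenfunctions. Hence $j\le\dim\mathcal X$ and
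\[
\lambda_j^\delta(k)\le(1+Ch^{1/2})\bigl(1-C_h\delta\,\omega_j(k)\bigr)^{-2}\omega_j(k)^2 .
\]
Now let $h\to0$, choose $\delta\to0$ with $C_h\delta\to0$, and then choose $t$ small enough. Steps 1--3 give $\Sigma_n\to\Sigma_\Gamma$.

\emph{Step 4: the homogenised tensor.} The maps of Steps 2 and 3 also act on periodic perturbations of $x\mapsto Ex$, since the mean of $Ex$ over $B_p$ is $Ep$. By (\ref{up}) and (\ref{low1}), the minima of $\En$ and $q_\delta$ over such fields differ by $o(1)$. In this static problem an edge of $\Gamma$ acts as a spring of compliance $\int w^{-1}$. In $q_\delta$ this integral is replaced by its Riemann sum, so the minimum of $q_\delta$ converges to that of $q$. The total masses converge as well. Thus $\Ah_n\to\Ah_\Gamma$.
\end{proof}

\section{Optimal frameworks}\label{sec4}

\subsection{Prescribed spectrum}

\begin{Thrm}\label{spectra}
Let $S=-S$ be a finite-gap set with $0$ in its interior, and let $\gamma>0$. There is a sequence of solids with $c\le1$, $\Sigma_n\to S$ and $\ch_n\to\gamma$ if and only if $n_S(0)\,\gamma\le1$.
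\end{Thrm}

\begin{proof}
Suppose that such a sequence exists. Let $S'$ be obtained by shrinking the gaps of $S$ slightly. Then $\Sigma_n\subset S'$ for large $n$, and Theorem \ref{bound} gives $n_{S'}(0)\gamma\le1$. Now let $S'\to S$.

For the converse, it suffices to treat $\gamma=1/n_S(0)$. Indeed, multiplying $A$ by $s^2\le1$ and all lengths by $s$ preserves the spectrum and multiplies both speeds by $s$. The openness argument in Lemma \ref{entire} also applies within the class of symmetric sets. So $S$ is a limit of symmetric sets for which $Tu_j\in\pi\Z$ with some $T$. By a diagonal argument we may assume that $S$ itself has this property.

Take the Hill operator of Fact 3 in Section \ref{sec1}, and let $w$ be the square of its positive periodic ground state. The operator $g\mapsto-w^{-1}(wg')'$ is unitarily equivalent to it and has the same quasimomentum $\Theta_S$. The slope of its first band function at zero is its homogenised speed. Hence, with angle brackets denoting means over a period,
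\[
\bigl(\langle w\rangle\langle w^{-1}\rangle\bigr)^{-1/2}=1/n_S(0)=\gamma .
\]

Let $\Gamma$ be the grid of lines through $T\Z^d$ parallel to the axes, with $m_p=0$. Give the lines in the $x_1$-direction the weight $w(x_1)$, and those in the $x_i$-direction, $i>1$, the weight $\ep w(x_i)$, where $0<\ep<1$. The axial displacements of different lines are independent. Therefore $\Sigma_\Gamma=S$ and
\[
\Ah_\Gamma E:E=\frac{\gamma^2}{1+(d-1)\ep}\Bigl(E_{11}^2+\ep\sum_{i>1}E_{ii}^2\Bigr).
\]
Thus $v(\Ah_\Gamma)\to\gamma$ as $\ep\to0$, and Proposition \ref{solidify} completes the proof.
\end{proof}

These grids are extremal because almost all their mass lies along one direction. A different construction is needed when the whole tensor is prescribed.

\subsection{An extremal lattice energy}

Fix a tensor $A_*$ with $v(A_*)=1$. The letters $h$ and $\delta$ now denote new small parameters. Put
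\[
R=1+h\sqrt d,\qquad Z=\{x\in h\Z^d:\ |x|\le R\}.
\]
A functional $\nu(U)=\sum_{x\in Z}\nu_x\cdot U_x$ with $\nu_x\in\R^d$ is called \emph{balanced} if it vanishes on rigid motions. Its \emph{translate} by $z\in h\Z^d$ is the functional $U\mapsto\nu(U_{z+\cdot})$ on $z+Z$.

\begin{Lem}\label{symbol}
For $\ep>0$ and small $h$ there is a finite list of non-zero balanced functionals $\nu^i$, containing multiples of $(U_{he_j}-U_0)\cdot e_j$ for $j=1,\dots,d$, with the following property. Let $T\in h\mathbb N$, and let $n$ be the number of lattice points per period. Let $\nu^{i,z}$ be any $T$-periodic family of balanced functionals on $z+Z$ that is sufficiently close to the translates of the $\nu^i$. Then
\begin{gather}
\sum_{i,z}|\nu^{i,z}(U)|^2\le(1+\ep)\sum_z|U_z|^2\quad\text{for all quasiperiodic }U,\label{s1}\\
|A'-A_*|\le\ep,\qquad\text{where}\quad A'E:E=\min_{\varphi\ {\rm periodic}}\frac1n\sum_{i,z}|\nu^{i,z}(Ex+\varphi)|^2 .\label{s2}
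\end{gather}
\end{Lem}

\begin{proof}
Write $A_*=\sum_iE_i\otimes E_i$ with symmetric matrices $E_i$. Let $G(k)$ be the matrix with rows $(E_ik)^\top$. For real $k$ and $\eta$ we have $|G(k)\eta|^2=A_*(k\odot\eta):(k\odot\eta)$, so $\|G(k)\|\le|k|$. Let $\Phi(k)$ be the lower left block of
\[
\sin\begin{pmatrix}0&G(k)^\top\\ G(k)&0\end{pmatrix}.
\]
The matrix under the sine is linear in $k$, and for real $k$ it is symmetric with norm at most $|k|$. Hence $\Phi$ is entire, odd, real for real $k$, and
\[
\|\Phi(k)\|\le e^{|\Img k|},\qquad\Phi(k)=G(k)+O(|k|^3).
\]
Put
\[
\psi(k)=\prod_{j=1}^d\Bigl(\frac{\sin(hk_j/2)}{hk_j/2}\Bigr)^2,\qquad\Phi_h(k)=\sum_{m\in\Z^d}(\psi\Phi)(k+2\pi m/h),\qquad k\in\R^d .
\]
Since $\sum_m\psi(k+2\pi m/h)=1$, we have $\|\Phi_h\|\le1$ and $\|\Phi_h-\psi\Phi\|\le1-\psi$. So $\Phi_h(k)=G(k)+O(|k|^2)$.

The function $\psi\Phi$ is integrable on $\R^d$ and bounded by $e^{R|\Img k|}$ on $\C^d$. By the Paley--Wiener theorem its Fourier transform is continuous and supported in $\{|x|\le R\}$. The Fourier coefficients of $\Phi_h$ are samples of this transform. Therefore the $i$th row of $\ii\Phi_h(k)$ has the form $\sum_{x\in Z}(\nu_x^i)^\top e^{\ii k\cdot x}$. The vectors $\nu^i_x$ are real because $\Phi_h$ is real and odd. Expanding at $k=0$ gives
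\[
\sum_x\nu^i_x=0,\qquad\sum_x\nu_x^i\otimes x=E_i .
\]
Thus $\nu^i$ is balanced and $\nu^i(Ex)=E_i:E$.

For the exact translates of these functionals, (\ref{s1}) holds with constant $1$, by the discrete Plancherel identity and $\|\Phi_h\|\le1$. For periodic $\varphi$ the sum of the translates of $\nu^i$ vanishes on $\varphi$. So $\varphi=0$ is a minimiser in (\ref{s2}), and $A'=A_*$.

Discard any zero functionals. Add small multiples of the functionals $(U_x-U_0)\cdot x$, for $x=he_j$ and $x=h(e_j+e_{j'})$, $j<j'$. Then (\ref{s1}) and (\ref{s2}) hold with $\ep/2$ in place of $\ep$.

The added translates have only constant fields as common periodic zeros. To see this, consider a non-constant Fourier mode $\eta e^{\ii k\cdot x}$ on which they vanish. We have $\eta_j=0$ for each $j$ with $e^{\ii hk_j}\ne1$, and there is such a $j$. If $e^{\ii hk_{j'}}=1$, then $x=h(e_j+e_{j'})$ gives $\eta_{j'}=0$ as well.

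So the quadratic part of the minimisation problem in (\ref{s2}) is positive definite modulo constants, and balanced perturbations still vanish on constants. Hence $A'$ depends continuously on the functionals. The best constant in (\ref{s1}) does so too, since the functionals have finite range.
\end{proof}

\subsection{Linkages}

The \emph{elongation} of a bar $[x,y]$ is $(U_y-U_x)\cdot(y-x)/|y-x|$.

\begin{Def}
A \emph{linkage} is a sequence of points $y_1,\dots,y_J$, called \emph{joints}, together with the following bars. Each joint is attached to points of $Z$ or to earlier joints by exactly $d$ bars, with linearly independent directions. One further bar, the \emph{spring}, connects two joints.
\end{Def}

Prescribe $U$ on $Z$ and require zero elongation in all bars except the spring. This determines the displacements of the joints one after another. The resulting elongation of the spring is the \emph{output} of the linkage. It is a balanced functional of $U$, and it depends continuously on the positions of the joints.

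\begin{Lem}\label{linkage}
There is a number $J$, depending only on $d$ and the cardinality of $Z$, with the following property. For every balanced $\nu\ne0$ and every $\delta>0$ there is a connected linkage with at most $J$ joints, all in $\{|y|<\delta\}$, whose output is a non-zero multiple of $\nu$.
\end{Lem}

\begin{proof}
All joints below are taken in $\{|y|<\delta\}$.

\emph{A rigid frame.} Choose generic points $x_0,\dots,x_d$ as the first joints. Attach $x_i$ to $x_0,\dots,x_{i-1}$ and to $he_{i+1},\dots,he_d\in Z$. All edges of the simplex $x_0\dots x_d$ are then bars, so the simplex undergoes a rigid motion $R_U$ that depends linearly on $U$. Any point lies outside the hyperplane of some facet. Attaching it to the vertices of that facet makes it a \emph{frame joint}, which also moves by $R_U$.

Write $\widetilde U_y=U_y-R_U(y)$. Elongations can be computed from $\widetilde U$. We say that a joint $y$ \emph{carries} a functional $f$ if $\widetilde U_y=f(U)\zeta$ for a fixed vector $\zeta\ne0$.

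\emph{Reading a component.} Let $x$ be a point of $Z$ or a joint. Take $y\ne x$ and put $\tau=(x-y)/|x-y|$. Attach $y$ to $x$, and to $d-1$ new frame joints placed near $y$ in directions that span $\tau^\perp$. Then $\widetilde U_y=(\widetilde U_x\cdot\tau)\tau$, so $y$ carries $\widetilde U_x\cdot\tau$.

Do this for every $x\in Z$, with $d$ linearly independent directions $\tau$. Since $\nu(U)=\sum_x\nu_x\cdot\widetilde U_x$, the functional $\nu$ is a linear combination of the functionals now carried. We may choose the carrying joints to be distinct.

\emph{Adding two functionals.} Suppose that $y'\ne y''$ carry $f'$ and $f''$. Attach a generic point $x$ to $y'$, to $y''$, and to $d-2$ new frame joints that complete the two directions to a basis. Then
\[
\widetilde U_x=f'(U)\zeta'+f''(U)\zeta''
\]
with linearly independent vectors $\zeta',\zeta''$. The unit vector $\tau$ can be chosen so that $(\zeta'\cdot\tau,\zeta''\cdot\tau)$ is proportional to any given non-zero pair of numbers. Read the component $\widetilde U_x\cdot\tau$ at a new point $y=x-s\tau$, with $s>0$ small. Then $y$ carries any desired non-trivial combination of $f'$ and $f''$.

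After at most $d\cdot\#Z$ additions, some joint carries $\nu$, with a vector $\zeta$. Connect it by the spring to a frame joint placed in the direction $\zeta$.
\end{proof}

\subsection{Prescribed homogenised tensor}

\begin{Thrm}\label{tensors}
Let $d\ge2$, let $A_*$ be a tensor with $v(A_*)=1$, and let $0<\ep<1$. For all sufficiently large $r$ the following statements hold.
\begin{enumerate}
\item In any medium with $c\le1$ and $|r^2\Ah-A_*|\le\ep$, every gap satisfies
\[
b/a\le(1+\ep)(1-\ep)^{-1/2}\,r\log r .
\]
\item There is a solid with $c=1$ and $|r^2\Ah-A_*|\le\ep$ that has a gap with
\[
b/a\ge(1-\ep)\,r\log r .
\]
\end{enumerate}
\end{Thrm}

\begin{proof}
In the first statement $r^2(\ch)^2\ge1-\ep$, so it follows from Corollary \ref{explicit}. For the second, by Proposition \ref{solidify} it is enough to construct a framework for which the two inequalities hold with $2\ep$ in place of $\ep$, for each small $\ep$.

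\emph{Step 1: geometry.} Choose $h$ with $h\sqrt d\le\ep/2$, and take the functionals $\nu^i$ of Lemma \ref{symbol}. Take $J$ from Lemma \ref{linkage}, and choose $\delta$ with $3(J+1)\delta\le\ep/2$. Realise each $\nu^i$ by a linkage, and translate it by every $z\in h\Z^d$. Give the points of $h\Z^d$ unit mass and the joints zero mass. The resulting graph is connected, because the list contains the nearest-neighbour functionals.

Fix a period $T\in h\mathbb N$ with $T>10$. Move all joints in one period slightly and independently, to generic positions. Every bar has length less than $2$ and has a joint as an end-point. Bars through a common point therefore never involve two periodic copies of one joint. Consequently, for generic positions, no bar passes through a vertex other than its end-points, and no two bars overlap. If $d\ge3$, bars meet only at common end-points. If $d=2$, at most two bars pass through any other point.

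In the plane we insert a massless vertex at each crossing. This imposes no relation between the axial displacements of the two bars, so it can be ignored below.

Denote by $\nu^{i,z}$ the outputs of the perturbed linkages, rescaled by the factors of Lemma \ref{linkage}. For a small enough perturbation they satisfy (\ref{s1}) and (\ref{s2}). The geometry is now fixed. Constants below depend on it, but not on the large parameter $\beta$.

\emph{Step 2: weights.} Consider one linkage and put $R_j=R+3j\delta$. On each of the $d$ bars that attach the joint $y_j$, let $s$ be the distance from the other end. Set
\[
w=e^{-2\beta s}\ \text{ if the other end is a lattice point},\qquad w=e^{-2\beta(R_{j-1}+s)}\ \text{ if it is a joint}.
\]
On the spring put $w=e^{-2\beta(R_J+s)}$, where $s$ is the distance to the nearer end. Then
\begin{equation}\label{wbounds}
e^{-2\beta(1+\ep)}\le w\le e^{-2\beta s}.
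\end{equation}
At $y_j$, the $d$ attaching bars have weight at least $e^{-2\beta(R_j-\delta)}$. All other bars at $y_j$ have weight at most $e^{-2\beta R_j}$ there.

On each bar, and on each half of the spring, $w'=-2\beta w$. Expanding $\int w|g'-\beta g|^2\ge0$ and integrating by parts gives the Hardy inequality
\[
\int_0^\ell w|g'|^2\ge\beta^2\int_0^\ell w|g|^2+\beta\,w(\ell)|g(\ell)|^2-\beta\,w(0)|g(0)|^2 .
\]
Suppose that the lattice points are at rest, and sum over the linkage. The boundary terms vanish at the lattice points and are non-negative at the middle of the spring. The attaching bars span $\R^d$, so the terms at $y_j$ add up to at least
\[
\beta e^{-2\beta R_j}\bigl(C^{-1}e^{2\beta\delta}-C\bigr)|U_{y_j}|^2 ,
\]
which is non-negative for large $\beta$. Hence
\begin{equation}\label{hardy}
\sum\int w|g'|^2\ge\beta^2\sum\int w|g|^2\qquad\text{if }U=0\text{ on }h\Z^d .
\end{equation}

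Next prescribe $U$ on the lattice. The elongations $\Delta_e$ of the bars other than the spring can be chosen freely, and they determine that of the spring. So the elongations are subject to a single linear constraint $\sum_ea_e\Delta_e=\nu^{i,z}(U)$, whose coefficients do not depend on $\beta$. The least energy of a bar with given elongation is $|\Delta_e|^2/\int_ew^{-1}$. The least energy of the linkage is therefore $\kappa_{i,z}|\nu^{i,z}(U)|^2$, where, by (\ref{wbounds}),
\[
\kappa_{i,z}^{-1}=\sum_ea_e^2\int_ew^{-1}\le C_1e^{2\beta(1+\ep)} .
\]
Given a large $r$, define $\beta$ by $C_1e^{2\beta(1+\ep)}=r^2$. Multiply the weights of each linkage by $r^{-2}/\kappa_{i,z}\le1$. This preserves (\ref{hardy}) and the upper bound in (\ref{wbounds}). We obtain a framework $\Gamma$ whose least energy, for given lattice displacements, is
\begin{equation}\label{static}
r^{-2}\sum_{i,z}|\nu^{i,z}(U)|^2 .
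\end{equation}

\emph{Step 3: the gap and the homogenised tensor.} Let $n$ be the number of lattice points per period. For each $k$, the energy-minimising extensions of quasiperiodic lattice displacements form a space of dimension $dn$. On this space (\ref{static}) and (\ref{s1}) give $q\le(1+\ep)r^{-2}\|(U,g)\|^2$. The inequality (\ref{hardy}) holds on a subspace of codimension $dn$. By the min-max principle,
\[
\lambda^\Gamma_{dn}(k)\le(1+\ep)r^{-2},\qquad\lambda^\Gamma_{dn+1}(k)\ge\beta^2\qquad\text{for all }k .
\]
Thus $\Sigma_\Gamma$ does not meet the interval $(a,b)$, where
\[
a=\frac{\sqrt{1+\ep}}r,\qquad b=\beta=\frac{\log r-\frac12\log C_1}{1+\ep}.
\]
For large $r$ we have $b/a\ge(1-2\ep)\,r\log r$.

By (\ref{wbounds}), the total mass per period is $n(1+O(1/\beta))$. By (\ref{static}) and (\ref{s2}),
\[
r^2\Ah_\Gamma=\bigl(1+O(1/\beta)\bigr)A',
\]
so $|r^2\Ah_\Gamma-A_*|\le2\ep$ for large $r$.
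\end{proof}

\begin{Rem}
The solids constructed here contain voids, and their density and stiffness vary strongly while the wave speed stays constant. For $d=2$ they can be read as plane-stress models of perforated sheets of variable thickness, made of one isotropic material with zero Poisson ratio. The upper bounds hold for any choice of materials, but we do not claim that they are attained when the materials are fixed in advance. The exact optimum at finite $r$ for a prescribed tensor also remains open.
\end{Rem}

\end{document}
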